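\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title[Global topology of representation varieties]{The global topology of traceless $SU(2)$-representation varieties of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacobsson and Rubinsztein proposed the space $J_C(K)$ of traceless $SU(2)$-representations of a knot group as a geometric counterpart of Khovanov homology. We show that this space can be prescribed as a whole, up to repetition of components and isolated orbits. For every compact real algebraic set $X$ there is a hyperbolic knot whose entire space $J_C(K)$ consists of one $2$-sphere, some copies of $\R P^3\times X$ and some copies of $\R P^3$. This determines exactly which collections of spaces occur as the components of $J_C(K)/SO(3)$. The main tool is a braid which preserves a given family of representations and forces every other representation to be isolated up to conjugation.
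\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset SU(2)$ be the sphere of traceless matrices. For a knot $K\subset S^3$ let $J_C(K)$ be the space of homomorphisms $\pi_1(S^3\setminus K)\to SU(2)$ which take meridians into $C$. The group $SO(3)\cong \R P^3$ acts on it by conjugation. Jacobsson and Rubinsztein \cite{JR} noticed that for many knots the cohomology of $J_C(K)$ reproduces Khovanov homology; see also \cite{KrM}. With a view to explaining this, they exhibited $J_C(K)$ as the intersection of two Lagrangian submanifolds attached to a braid.

In all the examples of \cite{JR} every component of $J_C(K)$ is $S^2$, $\R P^3$ or $\R P^3\times S^1$. The question behind the present paper is what the space looks like in general.

\subsection{Results}

\begin{thm}\label{main}
Let $X$ be a non-empty compact union of connected components of a real algebraic set. There are a hyperbolic knot $K$ and integers $p\ge1$, $q\ge 0$ such that, as $SO(3)$-spaces,
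\[
J_C(K)\;\cong\; S^2\;\sqcup\;\bigsqcup_{i=1}^{p}\big(SO(3)\times X\big)\;\sqcup\;\bigsqcup_{j=1}^{q}SO(3).
\]
\end{thm}

The point of the theorem is that it accounts for \emph{all} traceless representations of $K$. The next two statements depend on this.

\begin{cor}\label{classif}
A finite collection of homeomorphism types of spaces is the collection of types of the components of $J_C(K)/SO(3)$, for some knot $K$, if and only if it contains the one-point space and each of its members is a compact connected component of a real algebraic set.
\end{cor}

\begin{cor}\label{undec}
No algorithm decides, from a diagram of a knot $K$, whether all components of $J_C(K)/SO(3)$ are simply connected.
\end{cor}

\subsection{Example}
By the Nash--Tognoli theorem \cite[Ch.~14]{BCR}, any closed smooth manifold can serve as $X$. The cohomology which \cite{JR} compares with Khovanov homology is then
\[
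H^*(J_C(K))=H^*(S^2)\oplus H^*(\R P^3\times X)^{\oplus p}\oplus H^*(\R P^3)^{\oplus q}.
\]
If $X$ is a lemniscate, $J_C(K)$ is not a manifold, and the Lagrangians of \cite{JR} fail to intersect cleanly for every braid representing $K$. In the opposite direction, Corollary \ref{good} shows that any braid closing to a knot can be twisted so that only $S^2$ and copies of $\R P^3$ remain.

\medskip

We do not control the multiplicities $p$ and $q$, and we do not compute the Khovanov homology of the knots.

\subsection{Earlier work}
Lewallen \cite{Le} showed that the Khovanov homology of an alternating knot is the homology of a space of binary dihedral representations. Zentner \cite{Ze} found alternating pretzel knots with further traceless representations. Constructions of knots with high-dimensional character varieties can be found in \cite{CPY} and its references.

The closest earlier result is due to Kapovich and Millson \cite{KM2}. They show that germs of $SL(2)$-representation schemes of closed $3$-manifold groups are arbitrary, up to a smooth factor. Their theorem describes an open piece of the representation scheme and says nothing about the remainder. Rapinchuk \cite{Ra} does prescribe an entire character variety, but for groups with property (T) and for $SL(n)$ with $n$ depending on the variety.

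Two of our ingredients are borrowed. In Section \ref{words} polynomial equations are encoded by von Staudt's constructions and by relations between involutions, following Mn\"ev \cite{Mn} and Kapovich--Millson \cite{KM1,KM2}. In Section \ref{twist} we use the isotropy of boundary values of representations, which underlies \cite{NZ} and the $A$-polynomial \cite{CCGLS}.

\subsection{The method and the contents}
One cannot add relations to a knot group at will. One can insert into a braid a high power of a twist which acts trivially on the representations one wants to keep, but this creates many new representations, which we are unable to list. We show instead that none of them can be deformed.

Section \ref{lines} fixes notation. In Section \ref{twist} we prove that after sufficiently strong twisting the holonomy around each twist has only finitely many possible rotation angles. Section \ref{locks} is the core of the paper. There we arrange twists so that constancy of these angles leaves only two possibilities for a family of representations: it lies in a fixed set of configurations, or it is constant up to conjugation (Theorem \ref{lock}).

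In Section \ref{knots} we use this to attach a knot to any finite system of word equations, and in Section \ref{words} we find a system whose solution set is a union of copies of $X$. The results stated above are deduced in Section \ref{proofs}. Two lemmas from real algebraic geometry are deferred to Appendix A.

\section{The braid action on configurations of lines}\label{lines}

We regard $C$ as the unit sphere in the space $\R^3$ of pure quaternions. Conjugation by $x\in C$ is the half-turn
\[
r_x(y)=2(x\cdot y)\,x-y .
\]
The elementary braid $\sigma_j$ acts on $C^n$ by replacing $(s_j,s_{j+1})$ with $(r_{s_j}s_{j+1},s_j)$. The space $J_C(K)$ is the fixed-point set of any braid with closure $K$, see \cite{JR}. We write products of braids in the order in which they act. At a crossing, the strand which keeps its label is said to pass \emph{over} the other.

Since $r_x=r_{-x}$, the same formula defines an action on $\PP^n$, where $\PP=\R P^2$ is the space of lines in $\R^3$. It commutes with the action of $SO(3)$. Points of $\PP^n$ are called \emph{states}, and $\Fix(\beta)$ denotes the set of states fixed by a braid $\beta$. A state is \emph{abelian} if all its entries are equal.

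\begin{lma}\label{lift}
If the closure $K$ of $\beta$ is a knot, then $J_C(K)\to\Fix(\beta)$ is an equivariant double covering.
\end{lma}

\begin{proof}
By the Wirtinger presentation, $\Fix(\beta)$ is the space of homomorphisms from the knot group to $SO(3)$ which take meridians to half-turns. With $\Z/2$ coefficients the knot complement has $H^2=0$ and $H^1=\Z/2$. Hence each such homomorphism has exactly two lifts to $SU(2)$. They are exchanged by $s\mapsto -s$ and take meridians into $C$.
\end{proof}

We shall use two facts which follow directly from the formula for the action.

\begin{itemize}
\item[(B1)] If the entries $s_j,s_{j+1}$ make an angle $\psi$, then $\sigma_j^N$ turns both of them, within their plane, through the angle $\pm N\psi$. It fixes them if and only if $N\psi\in\pi\Z$.
\item[(B2)] For an interval $I=\{i,\dots,j\}$ of positions put $p_I=r_{s_i}\cdots r_{s_j}\in SO(3)$. This rotation is preserved by braids on the strands in $I$. The full twist $\tau_I$ on these strands applies $p_I$ to the entries in $I$ and leaves the other entries alone.
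\end{itemize}

An \emph{arc} is a real analytic map from an open interval to $\PP^n$. A subtuple is \emph{rigid} along an arc if it stays in a single $SO(3)$-orbit. If we lift the entries continuously to unit vectors, this means that all inner products within the subtuple are constant.

\begin{lma}\label{rigid}
\begin{enumerate}
\item[(i)] A rigid non-abelian subtuple can be made constant by applying an analytic family of rotations to the arc.
\item[(ii)] If two subtuples are rigid and their common part is non-abelian, then their union is rigid.
\item[(iii)] An invariant semialgebraic subset of $\PP^n$ in which every arc is rigid consists of finitely many orbits.
\end{enumerate}
\end{lma}

\begin{proof}
Lift two distinct entries of the subtuple (in (ii), of the common part) to unit vectors. They make a constant angle, so an analytic family of rotations makes both constant. Any rigid subtuple containing them is then constant. This proves (i) and (ii). For (iii), a semialgebraic set is a finite union of analytically embedded open cubes \cite[\S2.9]{BCR}, and two points of a cube lie on an arc.
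\end{proof}

\section{Twisting and rotation angles}\label{twist}

A \emph{pattern} on $n$ strands is a finite word whose letters are either braids or symbols $[I]$, where $I$ is an interval of at least two positions. The occurrences of such symbols are the \emph{sites} of the pattern. If we assign an exponent $N_j$ to the $j$-th site $[I]$ and replace that site by $\tau_I^{N_j}$, we obtain a braid $\beta$. The permutation of $\beta$ does not depend on the exponents.

A state is carried through the letters of the pattern one after another, and on arrival at a site $[I]$ it determines a rotation $p_I$. We call an arc \emph{steady} if at every site the angle of this rotation is constant along the arc.

\begin{prop}\label{steady}
Consider a pattern with $r$ sites whose braids close to knots. Suppose that the exponents $N_1,\dots,N_r$ are chosen in this order, each larger than a bound depending on the preceding ones. Then the rotation angle at each site takes only finitely many values on $\Fix(\beta)$. In particular, every arc in $\Fix(\beta)$ is steady.
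\end{prop}

Delete the sites from the pattern and close the resulting braid. At the place of each site $[I]$ draw a circle around the strands in $I$. Let $M$ be the exterior of the link so obtained. Its boundary consists of a torus $T_0$ around the knot and tori $T_1,\dots,T_r$ around the circles, with meridians $m_j$ and longitudes $l_j$. For a suitable orientation of the $l_j$, filling each $T_j$, $j\geq1$, along $m_jl_j^{N_j}$ gives the exterior of the closure of $\beta$.

The stabilizer in $SO(3,\C)$ of a vector $\nu\in\C^3$ with $\nu\cdot\nu=1$ is identified with $\C^*$, the rotation through $\varphi$ about $\nu$ corresponding to $e^{i\varphi}$. Let $Z$ be the affine variety of tuples $(\rho,\nu_0,\dots,\nu_r)$, where $\rho:\pi_1M\to SO(3,\C)$ is a homomorphism, $\nu_j\cdot\nu_j=1$, the group $\rho(\pi_1T_j)$ fixes $\nu_j$, and $\rho(m_0)$ corresponds to $-1$. Let $u_j,v_j:Z\to\C^*$ be the regular functions given by $\rho(m_j)$ and $\rho(l_j)$.

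\begin{lma}\label{isotropy}
For suitable signs, the form $\sum_{j=1}^r\pm\, d\log u_j\wedge d\log v_j$ vanishes on the smooth locus of every subvariety of $Z$.
\end{lma}

\begin{proof}
Two tangent vectors $\xi,\eta$ at a smooth point give classes in $H^1(M;\C^3_\rho)$, where $\C^3$ is identified with the Lie algebra. Their cup product, formed with the inner product of $\C^3$, lies in $H^2(M;\C)$ and so evaluates to zero on $\partial M$.

To compute the contribution of $T_j$, conjugate the family locally so that $\nu_j$ is constant. This changes the cocycles by coboundaries. The cocycle of $\xi$ now sends $m_j$ to $-i\,d\log u_j(\xi)\,\nu_j$ and $l_j$ to $-i\,d\log v_j(\xi)\,\nu_j$, and likewise for $\eta$. Hence $T_j$ contributes $\pm(d\log u_j\wedge d\log v_j)(\xi,\eta)$. The contribution of $T_0$ is zero because $u_0=-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{steady}]
Suppose that $N_1,\dots,N_{j-1}$ have been chosen. For $\zeta=(\zeta_{j+1},\dots,\zeta_r)$ let $Z_j(\zeta)\subset Z$ be defined by
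\[
u_iv_i^{N_i}=1\quad(1\le i<j),\qquad v_i=\zeta_i\quad(i>j).
\]
On $Z_j(\zeta)$ all terms with $i\ne j$ in Lemma \ref{isotropy} vanish, and hence so does the $j$-th term. Thus the image of $Z_j(\zeta)$ under $(u_j,v_j)$ has dimension at most one.

These images form a constructible family parametrized by $\zeta$. By Noetherian induction on the parameter space there is a number $D_j$ such that each of them lies on a plane curve of degree at most $D_j$. Take $N_j\ge D_j$. The curve $uv^{N_j}=1$ is irreducible of degree $N_j+1$, so it meets each image in a finite set.

Let $Z'\subset Z$ be defined by all $r$ equations $u_jv_j^{N_j}=1$. We have shown that on $Z'$ the function $v_j$ takes finitely many values once $v_{j+1},\dots,v_r$ are fixed. By descending induction, every $v_j$ takes finitely many values on $Z'$.

A point of $\Fix(\beta)$ gives a homomorphism $\rho:\pi_1M\to SO(3)$ which kills each $m_jl_j^{N_j}$, and $\rho(l_j)$ has the same angle as the rotation at the $j$-th site. For $j\ge1$ the group $\rho(\pi_1T_j)$ is cyclic, so it fixes a unit vector. The same holds for $T_0$: by Lemma \ref{lift}, $\rho$ lifts to $SU(2)$, and there the longitude commutes with the traceless meridian. So $\rho$ comes from a point of $Z'$.
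\end{proof}

\section{Patterns which force rigidity}\label{locks}

\subsection{Unconditional rigidity}

\begin{prop}\label{uncond}
For every $n\ge2$ there is a pattern $F_n$ on $n$ strands, consisting of sites only, whose steady arcs are rigid for every choice of exponents.
\end{prop}

\begin{proof}
Let $F_2=[\{1,2\}]$. For $n\geq 3$ let $F_n$ consist of the site $[\{1,\dots,n\}]$, then a copy of $F_{n-1}$ on the first $n-1$ strands, then a copy of $F_{n-1}$ on the last $n-1$ strands.

Consider a steady arc at the level between the two copies, and lift its entries to unit quaternions $s_1,\dots,s_n$. By induction $(s_1,\dots,s_{n-1})$ and $(s_2,\dots,s_n)$ are rigid. By (B2) the trace of $s_1\cdots s_n$ is constant. Put $g=s_1$, $h=s_2\cdots s_{n-1}$ and $k=s_n$. Then $g,h,k,gh,hk,ghk$ have constant traces. By Fricke's identity \cite{Go}, the trace of $gk$ is a root of a monic quadratic polynomial whose coefficients are polynomials in these six traces. Hence $s_1\cdot s_n$ is constant too, and the arc is rigid.
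\end{proof}

Combining this with Proposition \ref{steady} and Lemmas \ref{lift} and \ref{rigid}(iii), we get

\begin{cor}\label{good}
Let $\sigma$ be a braid whose closure is a knot, and let $d\ge1$. There is a product $\tau$ of $d$-th powers of full twists such that, for the closure $K$ of $\sigma\tau$, the space $J_C(K)$ is a disjoint union of $S^2$ and finitely many copies of $\R P^3$.
\end{cor}

\subsection{Conditional rigidity}

We now need a version of Proposition \ref{uncond} which spares a family of states. Suppose that each position is marked either as a \emph{reference} position or as a \emph{variable} position, and that there are $k\ge2$ reference positions. A state is \emph{standard} if all reference entries equal one line $a$, and every variable entry makes with $a$ an angle in $\frac{\pi}{6}\Z$. Abelian states are standard. In a standard state the variable entries may turn about $a$ independently of one another.

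A pattern of pure braids is a \emph{lock} for the marking if the following hold whenever all exponents are multiples of $6$.
\begin{itemize}
\item[(L1)] The braid fixes every standard state.
\item[(L2)] Every steady arc is either standard throughout or rigid.
\end{itemize}
Being standard depends only on the orbit, and the braid is an equivariant bijection. Hence a steady arc is either standard throughout, or rigid and nowhere standard, and the same alternative holds at the entrance and at the exit of the lock.

\begin{thm}\label{lock}
Every marking with $k\ge2$ reference positions and $m\ge1$ variable positions admits a lock.
\end{thm}

The proof uses two lemmas.

\begin{lma}\label{reorder}
The existence of a lock depends only on $k$ and $m$.
\end{lma}

\begin{proof}
Let a reference strand pass over an adjacent variable strand. This replaces $(a,x)$ by $(r_ax,a)$, or conversely. It maps the standard states of one marking bijectively onto those of the marking with the two positions exchanged. Conjugation by this crossing therefore turns a lock into a lock.
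\end{proof}

\begin{lma}\label{curve}
Let a line $x(t)$ move non-trivially at a constant angle $\theta\notin\frac{\pi}{6}\Z$ from a fixed line $a$. Let $e$ and $f$ be fixed lines. Apply the sixth power of a crossing, of either sign, to the pair formed by $x(t)$ and $e$, and let $e'(t)$ be the new entry in the position of $e$. If the angle between $e'(t)$ and $f$ is constant, then $e=f=a$. Moreover $e'(t)\neq a$ in that case.
\end{lma}

\begin{proof}
Represent the lines by unit vectors, and parametrize the circle described by $x$ by its azimuth $\varphi$ about $a$.

Suppose that $e\ne a$. Then $c=x\cdot e$ is a trigonometric polynomial in $\varphi$ of degree exactly $1$. By (B1), $e'$ is either
\[
U_5(c)\,x-U_4(c)\,e
\]
or the image of this vector under $r_e$, where $U_j(\cos\psi)=\sin((j+1)\psi)/\sin\psi$. Replacing $f$ by $r_ef$ if necessary, we may assume the former. Then
\[
e'\cdot f=U_5(c)\,(x\cdot f)-U_4(c)\,(e\cdot f).
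\]
If $f\ne a$, then $x\cdot f$ has degree $1$ and $e'\cdot f$ has degree $6$. If $f=a$, then $x\cdot f=\pm\cos\theta\ne0$ and $e'\cdot f$ has degree $5$. In neither case is $e'\cdot f$ constant.

Hence $e=a$. Then $e'(t)$ lies at the angle $6\theta\notin\pi\Z$ from $a$, in the plane of $a$ and $x(t)$. So it is different from $a$ and moves non-trivially on a circle with axis $a$. A fixed line at a constant angle from it must be $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lock}]
We use induction on $m$. For $m=1$ take $F_{k+1}$. On a standard state every rotation $p_I$ is the identity, a half-turn, or a rotation through a multiple of $\pi/3$. So $p_I^6=1$, which gives (L1), and (L2) follows from Proposition \ref{uncond}.

Let $m\ge2$ and $n=k+m$. By Lemma \ref{reorder} we may assume that positions $1$ and $n$ are variable and that positions $2$ and $n-1$ are reference positions. Write a state as $(x,O,y)$, where $O$ consists of the middle $n-2$ entries. By induction there are a lock $A$ on the first $n-1$ strands and a lock $B$ on the last $n-1$ strands. We claim that
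\begin{equation}\label{pattern}
A\;\,\sigma_{n-1}^6\;A\;\,\big|\;\,B\;\,\sigma_1^6\;B
\end{equation}
is a lock. The bar is not a letter; it only marks the middle level. Each of the six factors fixes the standard states, so (L1) holds.

Suppose that some steady arc is neither standard throughout nor rigid. The same is then true at the middle level, where we denote the arc by $(x,O,y)$. The tuple $(x,O)$ has just left a lock and $(O,y)$ is about to enter one. They are not both standard throughout, so one of them is rigid and nowhere standard. We assume that this is $(x,O)$ and follow the arc forwards through $B\,\sigma_1^6B$. In the other case the same argument is applied backwards through $A\,\sigma_{n-1}^6A$.

If $O$ is not standard, then it is non-abelian, and $(O,y)$ is not standard and hence rigid. By Lemma \ref{rigid}(ii) the whole arc is rigid, a contradiction. So $O$ is standard, with reference line $a$, and $x$ makes a constant angle $\theta\notin\frac{\pi}{6}\Z$ with $a$. There are two cases.

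\smallskip
\noindent\emph{Case 1: $(O,y)$ is standard throughout.} The first $B$ does nothing. The letter $\sigma_1^6$ turns $(x,O)$ into a rigid tuple $(x',O')$. By (B1) the first entry of $O'$ differs from $a$, while its last entry is still $a$. Thus $O'$ is non-abelian and $(O',y)$ is not standard. This tuple enters the second $B$, so it is rigid. By Lemma \ref{rigid}(ii) the arc is rigid, a contradiction.

\smallskip
\noindent\emph{Case 2: $(O,y)$ is rigid and nowhere standard.} By Lemma \ref{rigid}(i) we may assume that $(O,y)$ is constant. Since the arc is not rigid, $x$ moves non-trivially about $a$. The first $B$ leaves $x$ alone and turns $(O,y)$ into a constant non-standard tuple $(e,E)$, where $e$ is its first entry. The letter $\sigma_1^6$ then replaces $e$ by $e'(t)$. The tuple $(e'(t),E)$ enters the second $B$, so it is standard throughout or rigid.

Let $f$ be a reference entry of $E$. In either event the angle between $e'(t)$ and $f$ is constant. By Lemma \ref{curve} we have $e=f=a$ and $e'(t)\ne a$. So $(e'(t),E)$ is not standard, and must be rigid. Now \emph{every} entry of $E$ makes a constant angle with $e'(t)$, and by Lemma \ref{curve} all of them equal $a$. Hence $(e,E)$ is abelian and therefore standard, a contradiction.
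\end{proof}

\section{The knot associated to a system of words}\label{knots}

Let $\W$ be a finite set of words in the letters $a,x_1,\dots,x_m$, where $m\geq1$. Given lines with these names, we evaluate a word in $SO(3)$ by substituting for each letter the corresponding half-turn. Let $Y(\W)\subset\PP^{m+1}$ be the set of tuples $(a,x_1,\dots,x_m)$ such that
\begin{itemize}
\item[(Y1)] each $x_i$ makes an angle $0$ or $\pi/3$ with $a$;
\item[(Y2)] each word in $\W$ maps the line $a$ to itself.
\end{itemize}
For $k\ge3$ we regard $Y(\W)$ as a set of standard states $(a,\dots,a,x_1,\dots,x_m)$ with $k$ reference positions. It contains all abelian states.

\begin{thm}\label{system}
For every $k\ge3$ there is a braid $\beta$ on $k+m$ strands, whose closure is a knot, such that $\Fix(\beta)$ is the topological disjoint union of $Y(\W)$ and finitely many orbits.

Suppose in addition that $k+m$ is prime, that $Y(\W)$ has infinitely many orbits, that $m$ is even, and that $x_{2i-1}=x_{2i}$ on $Y(\W)$ for all $i$. Then the knot can be taken to be hyperbolic.
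\end{thm}

\begin{proof}
We first construct braids $S_1,\dots,S_h$ with two properties:
\begin{itemize}
\item[(a)] if $s$ and $S_j(s)$ are both standard, then $S_j(s)=s$;
\item[(b)] the standard states fixed by all the $S_j$ are exactly those in $Y(\W)$.
\end{itemize}
They are of three kinds.

The first kind are $\sigma_1,\dots,\sigma_{k-1}$. These fix all standard states.

There is one braid of the second kind for each $i$. Move strand $k$ over the strands carrying $x_1,\dots,x_{i-1}$, apply the cube of the crossing with the strand carrying $x_i$, and undo the first move. Let $\psi$ be the angle between $a$ and $x_i$ in a standard state. By (B1) and the proof of Lemma \ref{reorder}, the state is fixed if $3\psi\in\pi\Z$. Otherwise one reference entry is moved off $a$, and the result is not standard.

There is one braid of the third kind for each $\gamma\in\W$. For $j\ge3$, move the first two strands together over strands $3,\dots,j-1$, then under strand $j$, and then back over all of these. If the first two entries both equal $e$, this pure braid replaces them by $r_{s_j}e$. It changes no other entry, because $r_e^2=1$. A product of such braids therefore takes a standard state to
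\[
(\gamma a,\gamma a,a,\dots,a,x_1,\dots,x_m).
\]
As $k\ge3$, this state is standard only if $\gamma a=a$. This establishes (a) and (b).

Let $L$ be a lock given by Theorem \ref{lock}, and consider the pattern
\begin{equation}\label{total}
L\,S_1\,L\,S_2\,L\cdots S_h\,L .
\end{equation}
Its permutation is a product of the transpositions $(j,j+1)$ for $j<k$ and $(k,k+i)$ for $1\le i\le m$, each taken once. These are the edges of a tree, so the product is a cycle of length $k+m$ and the closure is a knot. Choose exponents divisible by $6$ as in Proposition \ref{steady}, and let $\beta$ be the resulting braid. By (L1) and (b), $Y(\W)\subset\Fix(\beta)$.

Let $s(t)$ be an arc in $\Fix(\beta)$ which is not rigid. It is steady, and it is not rigid at any level. By (L2) it is standard at the entrance of every copy of $L$. Applying (L1) and (a) successively, we see that $s(t)$ is fixed by every $S_j$. So the arc lies in $Y(\W)$. By Lemma \ref{rigid}(iii), $\Fix(\beta)\setminus Y(\W)$ consists of finitely many orbits. It is therefore closed, and so is $Y(\W)$. This proves the first assertion.

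Under the additional hypotheses, append to \eqref{total} a last site $[\{1,\dots,k+m\}]$. On $Y(\W)$ the corresponding rotation is $r_a^k$, so this site acts trivially there, and the preceding argument applies unchanged. Fix all exponents but the last, and let $\beta'$ be the braid obtained by omitting the last site.

The braid $\beta'$ permutes a prime number of strands cyclically, so it is irreducible: the outermost curves of a reducing system would divide the strands into blocks of equal size. If it were periodic, it would be conjugate to a power of $\sigma_1\cdots\sigma_{k+m-1}$ and would close to a torus knot, possibly trivial. But such a knot has only finitely many conjugacy classes of traceless representations \cite{Kl}, whereas $Y(\W)\subset\Fix(\beta')$. Thus $\beta'$ is pseudo-Anosov, and the complement of its closure together with the braid axis is hyperbolic \cite{Th2}.

The last site performs a Dehn filling along that axis. By the hyperbolic Dehn surgery theorem \cite{Th1}, the closure of $\beta$ is hyperbolic for every sufficiently large last exponent. Proposition \ref{steady} allows such a choice.
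\end{proof}

\section{Real algebraic sets as solution sets}\label{words}

\begin{prop}\label{encode}
Let $X\subset\R^l$ be non-empty and compact, and equal to the zero set of finitely many polynomials with integer coefficients. There is a finite set of words $\W$ such that, as an $SO(3)$-space,
\[
Y(\W)\cong\PP\;\sqcup\;\big(SO(3)\times X\times \Phi\big),
\]
where $\Phi$ is a non-empty finite set and $\PP$ is the orbit of abelian states. Moreover, we can arrange that $m$ is even and $x_{2i-1}=x_{2i}$ on $Y(\W)$.
\end{prop}

The proof occupies the rest of this section. Since the whole solution set matters, degenerate solutions must be excluded at each step. Throughout, all variables are subject to (Y1).

\subsection{Relations}

\begin{lma}\label{exact}
Let $\mathcal R$ be a finite set of words, and let $\W$ consist of the words $\gamma$ and $x_i\gamma x_i$, for $\gamma\in\mathcal R$ and $1\le i\le m$. A non-abelian tuple satisfying \textup{(Y1)} lies in $Y(\W)$ if and only if every $\gamma\in\mathcal R$ evaluates to the identity.
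\end{lma}

\begin{proof}
One direction is clear. For the other, take $i$ with $x_i\ne a$. The rotation $\gamma$ preserves the lines $a$ and $r_{x_i}a$, which make an angle $\pi/3$. So it is the identity or the half-turn about the normal to the plane of $a$ and $x_i$. If some $x_j$ lies outside this plane, the same reasoning with $j$ gives a different normal, and $\gamma=1$. If not, all the letters lie in a dihedral group of order $6$, which does not contain the half-turn about the normal. Again $\gamma=1$.
\end{proof}

So we may impose arbitrary relations $\gamma=1$, and it remains to describe their non-abelian solutions. We often use the following fact: the product of three half-turns is the identity if and only if their axes are mutually orthogonal.

\subsection{The frame}
Introduce variables $b_1,b_2,x,x'$ and the relation
\begin{equation}\label{frame}
b_1\,b_2\,(x\,x'x)=1 .
\end{equation}
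It says that $b_1$, $b_2$ and $r_xx'$ are mutually orthogonal. Then neither $b_1$ nor $b_2$ equals $a$, so both make an angle $\pi/3$ with $a$. Once $b_1$ and $b_2$ are given there are four such lines $a$, permuted simply transitively by the rotations preserving $b_1$ and $b_2$. Hence a unique rotation brings a solution into the position
\begin{equation}\label{normal}
a=(1,0,1),\qquad b_1=(1,1,0),\qquad b_2=(1,-1,0),
\end{equation}
where we denote lines by spanning vectors. From now on we consider solutions in this position.

The half-turns about $a,b_1,b_2$ generate the rotation group $G$ of the cube. So every element of $G$ is given by a word in these three letters. This applies in particular to the half-turns about the coordinate axes $e_1,e_2,e_3$ and about $(0,1,1)$.

\subsection{Nodes}
A \emph{node} is a word $g\,xx'x\,g^{-1}$, where $g\in G$ and $x,x'$ are two new variables which occur only through this word. Its value is the half-turn about the line $g\,r_xx'$, which we call the line of the node. Relation \eqref{frame} contains a first node, with $g=1$ and line $e_3$.

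Let $D\subset\PP$ be the set of lines at an angle $0$ or $\pi/3$ from $a$.

\begin{lma}\label{cover}
\begin{enumerate}
\item[(i)] Over $\PP\setminus D$, the map $D\times D\to\PP$, $(x,x')\mapsto r_xx'$, is a finite covering with non-empty fibres.
\item[(ii)] For every $z\in\PP$ there is $g\in G$ with $g^{-1}z\notin D$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) If $x=a$ or $x'=a$, then $r_xx'\in D$. Otherwise put $c=r_xa$. The map $x\mapsto c$ is a homeomorphism of the circle $D\setminus\{a\}$. The fibre over $z\notin D$ is thereby identified with the set of lines $c$ at an angle $\pi/3$ from both $a$ and $z$. Let $\alpha\in(0,\pi/2]$ be the angle between $a$ and $z$. The azimuth $\varphi$ of $c$, measured from that of $z$, must satisfy
\[
\sqrt3\cos\varphi=\tan(\alpha/2)\qquad\text{or}\qquad\sqrt3\cos\varphi=-\cot(\alpha/2).
\]
There are two solutions if $\alpha<\pi/3$ and four if $\alpha>\pi/3$, and all of them are simple.

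(ii) Take unit vectors $d$ on the six lines of the orbit $Ga$. Then $\sum_d(z\cdot d)^2=2$. If the claim failed, every term would be $1/4$ or $1$. They cannot all be $1/4$. If one of them is $1$, then $z$ is one of the six lines, and it is orthogonal to another of them.
\end{proof}

To require that two of our lines, with words $w$ and $w'$, be orthogonal, we introduce an auxiliary node $w''$ and the relation $ww'w''=1$. The line of $w''$ is then determined. To form the cross product of two lines which are known to be distinct, we introduce a node and require its line to be orthogonal to both.

\subsection{Arithmetic}
Put $P(s)=(s,0,1)$ and $Q(s)=(0,s,1)$. The lines $P(0)=e_3$, $P(1)=a$ and $Q(1)$ are already available. Von Staudt's constructions take the following form, as equalities of lines:
\begin{align*}
Q(s)&=(P(s)\times b_2)\times e_1,\\
(s,t,1)&=(P(s)\times e_2)\times(Q(t)\times e_1),\\
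P(s+t)&=((s,t,1)\times b_2)\times e_2,\\
P(st)&=\big(((P(s)\times Q(1))\times e_3)\times Q(t)\big)\times e_2,\\
P(1/N)&=\big(((Q(N)\times P(1))\times e_3)\times Q(1)\big)\times e_2 .
\end{align*}
Every cross product here is non-zero, for all real $s,t$ and all positive integers $N$. Furthermore, $s=t$ holds if and only if $P(s)$ is orthogonal to $P(t)\times e_2$.

\begin{proof}[Proof of Proposition \ref{encode}]
Let $X$ be defined by polynomials $f_j$ of degrees $d_j\ge1$. With $\mathbf 1=(1,\dots,1)$, put
\[
\hat f_j(s,\varepsilon)=\varepsilon^{d_j}f_j\big((s-\mathbf 1)/\varepsilon\big),\qquad s\in\R^l .
\]
This is a polynomial with integer coefficients which vanishes at $(\mathbf 1,0)$. Write it as a difference $\hat f_j^+-\hat f_j^-$ of polynomials with non-negative integer coefficients.

For $i=1,\dots,l$ introduce a node $w_i$ and the relation $(w_i\,r_{e_3})^3=1$. The relation says that the line of $w_i$ is
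\[
z_i=(s_i,t_i,1),\qquad s_i^2+t_i^2\in\{0,3\}.
\]
In particular the third coordinate cannot vanish. Form $P(s_i)=(z_i\times e_2)\times e_2$. Form also $P(\varepsilon)$, where $\varepsilon=1/N$ for a large integer $N$. From these, form the lines $P(\hat f_j^\pm(s,\varepsilon))$ by additions and multiplications, in a way which does not depend on $N$, and impose $\hat f_j^+=\hat f_j^-$.

In any solution of all these relations, the lines of all nodes are determined by $z_1,\dots,z_l$, and $s=\mathbf 1+\varepsilon y$ with $y\in X$. Since $X$ is compact, $s$ is close to $\mathbf 1$ when $N$ is large, and then $t_i=\pm\sqrt{3-s_i^2}$. Conversely, every $y\in X$ and every choice of signs give lines satisfying all the relations. So the possible systems of lines are parametrized by $X\times\{\pm1\}^l$. This holds whatever elements $g\in G$ are used in the nodes, and we now choose those elements.

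The only lines which depend on the signs are $z_i$ and the auxiliary line $z_i\times(z_i\times e_2)$. For large $N$ they are close to $(1,\pm\sqrt2,1)$. These two lines make an angle $\pi/4$ with $a$, as does $e_3$. For these nodes, as for the node in \eqref{frame}, we take $g=1$.

Next consider the nodes used to form $P(s_i)$ and $P(\hat f_j^\pm)$ and to impose the equations. Their number does not depend on $N$. The line of each remaining one among them is a continuous function of $(s,\varepsilon)$ near $(\mathbf 1,0)$. Choose $g$ by Lemma \ref{cover}(ii) for its value at that point. Now fix $N$ so large that, for each such node and each choice of signs, $g^{-1}$ carries all possible values of its line into one small disc in $\PP\setminus D$. Finally, the nodes used to form $P(\varepsilon)$ have constant lines, and we choose their $g$ by Lemma \ref{cover}(ii) as well.

By Lemma \ref{cover}(i), the pair of variables of each node now ranges over a trivial, finite, non-empty covering of $X\times\{\pm1\}^l$. Hence the solutions in position \eqref{normal} form a space $X\times\Phi$, and the set of all solutions is $SO(3)\times X\times\Phi$.

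To finish, follow each variable by a new one, with the relation that the product of their half-turns is $1$. This does not change the solution space. Now apply Lemma \ref{exact}.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is finite, take a hyperbolic two-bridge knot of large determinant. Its space $J_C(K)$ consists of $S^2$ and $(\det K-1)/2$ copies of $SO(3)$, see \cite[\S9]{JR}.

Let $X$ be infinite. By Lemma \ref{integer} we may replace it by $X\sqcup X$ and assume that it is the zero set of polynomials with integer coefficients. Take $\W$ from Proposition \ref{encode}, and choose $k\ge3$ with $k+m$ prime. Theorem \ref{system} gives a braid $\beta$ with hyperbolic closure $K$ such that $\Fix(\beta)$ is the disjoint union of $\PP$, of $SO(3)\times X\times\Phi$, and of finitely many non-abelian orbits.

It remains to pass to the double covering $J_C(K)$ of Lemma \ref{lift}. The abelian representations form one sphere $S^2$. The covering is trivial over the states in position \eqref{normal}, because the two lifts of such a state are distinguished by their first entries $\pm(1,0,1)/\sqrt2$. So $SO(3)\times X\times\Phi$ lifts to two copies of itself. The remaining orbits lift to finitely many orbits. These are free, since a rotation which fixes two independent vectors is the identity.
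\end{proof}

\begin{proof}[Proof of Corollary \ref{classif}]
The conditions are necessary by Lemma \ref{quotient}. For sufficiency, apply Theorem \ref{main} to the disjoint union of the given spaces.
\end{proof}

\begin{proof}[Proof of Corollary \ref{undec}]
Let $\Gamma$ be a group given by a finite presentation. It is the fundamental group of a closed connected smooth manifold. By Theorem \ref{main} there is a knot $K$ such that some component of $J_C(K)/SO(3)$ has fundamental group $\Gamma$, and every component has fundamental group $\Gamma$ or $1$.

Such a knot can be found effectively. For any diagram the quotient is an explicit compact semialgebraic set (see the proof of Lemma \ref{quotient}). It can be triangulated algorithmically \cite{BPR}, which gives presentations for the fundamental groups of its components. Enumerate diagrams and sequences of Tietze transformations in parallel until the required isomorphisms are found.

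For the knot so obtained, all components are simply connected if and only if $\Gamma=1$. By the Adian--Rabin theorem \cite{Rab} this is undecidable.
\end{proof}

\appendix
\section{Two lemmas on real algebraic sets}

\begin{lma}\label{integer}
If $X$ is a compact union of components of a real algebraic set $V$, then $X\sqcup X$ is homeomorphic to the real zero set of finitely many polynomials with integer coefficients.
\end{lma}

\begin{proof}
Apply Hardt's triviality theorem \cite[Thm.~9.3.2]{BCR}, over the field of real algebraic numbers, to the family of all systems of equations with the same degrees as those defining $V$. It shows that $V$ is homeomorphic to a set whose equations have real algebraic coefficients. Replace each coefficient by a new variable subject to its minimal polynomial. We may thus assume that $V$ is defined over $\Z$, with $X$ still compact and open in $V$.

Let $X$ lie in the ball $|y|<R$, with $R$ an integer. By the Stone--Weierstrass theorem there is a polynomial $g_0$ with rational coefficients such that $g_0>1$ on $X$ and $g_0<0$ on the part of $V\setminus X$ where $|y|\le2R$. For large $j$ the polynomial $g=g_0-(|y|^2/R^2)^j$ is positive on $X$ and negative on $V\setminus X$. The set $\{(y,w):y\in V,\ w^2=g(y)\}$ is then homeomorphic to $X\sqcup X$.
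\end{proof}

\begin{lma}\label{quotient}
For every knot $K$, one component of $J_C(K)/SO(3)$ is a point, and each component is homeomorphic to a compact component of a real algebraic set.
\end{lma}

\begin{proof}
The abelian orbit is isolated, because the Alexander polynomial does not vanish at $-1$, see \cite{Kl}. Let $J^*$ be its complement in $J_C(K)\subset C^n$. This is a compact set.

The inner products $g_{ij}=s_i\cdot s_j$ and the determinants $d_{ijk}=\det(s_i,s_j,s_k)$ generate the $SO(3)$-invariant polynomials on $(\R^3)^n$. They define a map $\pi$ which embeds $J_C(K)/SO(3)$ in a Euclidean space. By averaging a sum of squares we can write $J_C(K)$ as the zero set of one invariant polynomial $F\circ\pi$. Let $V$ be the real algebraic set defined by $F$ and by all polynomial relations among the $g_{ij}$ and $d_{ijk}$.

On $V$ the matrix $(g_{ij})$ has rank at most $3$, and its $3\times3$ minors are the products $d_{ijk}d_{i'j'k'}$. If it is positive semidefinite at a point of $V$, then it is the Gram matrix of vectors in $\R^3$. The determinants of these vectors agree with the $d_{ijk}$ up to a common sign, which can be corrected by negating all the vectors. So that point lies in $\pi(J_C(K))$.

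Near $\pi(J^*)$ the matrix has two positive eigenvalues. Their product with the one other eigenvalue that can be non-zero is the sum of the principal $3\times3$ minors, $\sum_{i<j<k} d_{ijk}^2\ge0$. Hence the matrix is positive semidefinite of rank at least $2$ there. Thus $\pi(J^*)$ is both compact and open in $V$.
\end{proof}

\end{document}
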